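\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Ex}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Or}{\mathcal O}
\newcommand{\La}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{Hidden toric symmetry near an arbitrary compact orbit\\ and a criterion for its persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Our aim is to remove the hypotheses on the singular fiber from the existence theorems for torus actions in real-analytic integrable Hamiltonian systems, and to determine when these actions survive perturbation.
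We prove that every compact $r$-dimensional orbit, however degenerate, has a neighbourhood with a system-preserving locally free Hamiltonian $(S^1)^r$-action, and we find the dimension of the maximal torus.
Such an action exists in every analytic family of integrable perturbations, but a smooth family can destroy it.
We also show that the action functions persist, as analytic functions of the momentum map, under all analytic integrable perturbations if and only if every function commuting with the momentum map is an analytic function of it. The ``if'' part is proved for all systems with two degrees of freedom, and in any dimension when the complex fiber has a component of the expected dimension or the critical set has codimension at least two.
\end{abstract}

\section{Introduction}

Consider a real-analytic integrable Hamiltonian system $(M^{2n},\Omega,F)$. Thus the components of the momentum map $F=(f_1,\dots,f_n)$ Poisson commute and are independent almost everywhere. We do not require $F$ to be proper. A compact orbit $\Or$ of the local $\R^n$-action generated by $F$ is a torus of some dimension $r$. The usual first step in studying the singularity at $\Or$ is to find an $F$-preserving locally free Hamiltonian $(S^1)^r$-action near $\Or$ and to reduce by it. Such an action is known to exist if the orbit is
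\begin{itemize}
\item[--] regular (the Liouville--Mineur--Arnold theorem) or nondegenerate (Ito \cite{ito}, Zung \cite{z96});
\item[--] of corank one, in a fiber of dimension at most $n$ (Zung \cite{z00});
\item[--] of \emph{finite type}, which means that the complexified fiber has finitely many orbits and contains a regular point (Zung \cite{z03}).
\end{itemize}
Kudryavtseva \cite[Theorems 2.1, 2.2]{kud} obtained a ``hidden'' circle action under the following assumption: the complexified fiber contains a regular periodic trajectory that can be moved, through periodic trajectories, to a compact trajectory through the given singular point. She also proved that the resulting action persists under all small analytic integrable perturbations.

Both \cite{z03} and \cite{kud} start from a regular point of the singular fiber. Three questions remain when no such point, or no suitable trajectory, is available.
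\begin{itemize}
\item[(1)] Does the $(S^1)^r$-action exist near \emph{every} compact orbit?
\item[(2)] What is the dimension of the largest torus acting near the orbit?
\item[(3)] Exactly when does the action persist under integrable perturbations?
\end{itemize}
Theorem \ref{thm:exist} answers (1) affirmatively and answers (2), with no assumption on the singularity. For (3), persistence always holds in analytic families (Corollary \ref{cor:fam}) and can fail in smooth families (Example \ref{ex:fail}). Theorem \ref{thm:pers} gives a criterion for persistence in the sense of \cite{kud}. The necessity of the criterion is proved in general. Its sufficiency is proved except in one case, described in Remark \ref{rem:gap}, which we leave open.

\medskip
Remarks.

1) For $r=0$, Theorem \ref{thm:exist} is essentially Zung's theorem \cite{z05} on convergent Birkhoff normalization. We take from \cite{z05} the idea of projecting approximate trajectories onto the fibers and integrating a primitive of $\Omega$ along them. Here it is applied to open paths, in order to construct the logarithm of a return map. An elementary argument on a cone replaces the extension lemma of \cite{z05}. The link between torus actions and automorphisms, and the use of complex conjugation, come from \cite{z03}. That note also treats non-Hamiltonian systems, which we do not consider.

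2) As in \cite{kud}, we construct a perturbed action function by correcting the time-$2\pi$ map of the perturbed flow. In \cite{kud} the correction is read off at a regular point of the singular fiber. We obtain it instead from the trace of a holomorphic 1-form under a finite map (a classical operation, see \cite{gri}), or from the Hartogs theorem.

3) The unperturbed statement in Theorem \ref{thm:pers} (c), that commuting functions are functions of $F$, is a case of a composite function theorem of Malgrange \cite{mal} and Moussu--Tougeron \cite{mt}. We prove the version that we need, which is uniform in the perturbation.

4) Persistent torus actions have been applied to structural stability in \cite{kud,ko,kl}. The use of convergent normal forms for parametric perturbations is pointed out in \cite[\S1.1]{ko}. For smooth systems, existence and persistence near parabolic orbits were proved in \cite{km}. The present paper concerns analytic systems only.

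\section{Existence of the hidden torus and a criterion for its persistence}\label{sec:res}

We extend $\Omega$ and $F$ holomorphically to a small complexification $M^\C$, keeping the same letters. Let $L_0=F^{-1}(0)\subset M^\C$, and let $\Sigma\subset M^\C$ be the critical set of $F$. Dimensions of analytic sets are complex. The field $X_g$ is defined by $\Omega(\cdot,X_g)=\dd g$, and $\phi_g^t$ is its flow for real $t$.

For a compact connected set $K\subset L_0$, let $\A(K)$ be the algebra of germs along $K$ of holomorphic functions commuting with $f_1,\dots,f_n$. Near a regular point such functions are functions of $F$, so they commute with one another. We call $I\in\A(K)$ an \emph{action function along $K$} if its flow leaves $K$ invariant and $\phi_I^{2\pi}=\Id$ near $K$.

Let $0\le r\le n$, and let $\Or\subset M\cap L_0$ be a compact $r$-dimensional orbit of the action generated by $f_1,\dots,f_r$. Every compact orbit of the $\R^n$-action has this form after an affine change of $F$, and so does every closed trajectory of $X_{f_1}$. Fix $m_0\in\Or$ and put
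$$\A_0=\{g\in\A(\Or):\dd g(m_0)=0\}.$$
The linearizations at $m_0$ of the fields $X_g$, $g\in\A_0$, commute. Hence their eigenvalues are linear functionals $\beta_1,\dots,\beta_{2n}$ on $\A_0$. Let $\W$ be the additive group generated by these functionals, and let $\varkappa$ be its rank.

\begin{Theorem}\label{thm:exist}
Let $\Or$ be any compact orbit as above. Then:

{\rm(a)} The action functions along $\Or$ that vanish at $m_0$ form a lattice $\La$ of rank $r+\varkappa$. They generate an effective $F$-preserving Hamiltonian $(S^1)^{r+\varkappa}$-action on a neighbourhood of $\Or$ in $M^\C$, and this action is transitive on $\Or$.

{\rm(b)} The real and the purely imaginary functions in $\La$ form sublattices of ranks $r+\varkappa_e$ and $\varkappa_h$, where $\varkappa_e+\varkappa_h=\varkappa$. The flows of the imaginary ones fix $\Or$ pointwise. The real ones generate an effective $(S^1)^{r+\varkappa_e}$-action on a neighbourhood of $\Or$ in $M$, and it contains a locally free $(S^1)^r$-subaction transitive on $\Or$.
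\end{Theorem}

By its definition, this torus contains every $F$-preserving Hamiltonian circle action near $\Or$ that leaves $\Or$ invariant. In particular, the linear model of \cite[Theorem 3.4]{kud} applies near every compact orbit.

The next definition formalizes the kind of persistence established in \cite[Theorem 2.2 (b)]{kud}.

\begin{Definition}\label{def:pers}
An action function $I$ along $K$ is \emph{persistent} if $I=G\circ F$ for a holomorphic germ $G$ at $0\in\C^n$ and the following holds. For every neighbourhood $U$ of $K$ in $M^\C$ there are a neighbourhood $U'\subset U$ of $K$, a neighbourhood $B$ of $0\in\C^n$, and constants $\eps_0,C>0$ with this property. If a holomorphic integrable system $(U,\tilde\Omega,\tilde F)$ is $\eps$-close to $(U,\Omega,F)$ in $C^0$-norm, $\eps<\eps_0$, then there is a holomorphic function $\tilde G$ on $B$ with $|\tilde G-G|\le C\eps$ such that the $\tilde\Omega$-Hamiltonian flow of $\tilde G\circ\tilde F$ is $2\pi$-periodic through every point of $U'$.

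The map $F$ is \emph{primitive along $K$} if every $g\in\A(K)$ equals $G\circ F$ for some holomorphic germ $G$.
\end{Definition}

\begin{Theorem}\label{thm:pers}
Let $K\subset L_0$ be compact and connected, and let $I$ be a nonconstant action function along $K$. Then:

{\rm(a)} If $I$ is persistent, then $F$ is primitive along $K$.

{\rm(b)} Conversely, if $F$ is primitive along $K$, then $I$ is persistent, provided that one of the following holds:
\begin{itemize}
\item[\rm(i)] the germ of $L_0$ at some point of $K$ has an irreducible component of dimension $n$;
\item[\rm(ii)] $n\le2$.
\end{itemize}

{\rm(c)} If $\Sigma$ has codimension at least two near some point of $K$, then $F$ is primitive along $K$ and $I$ is persistent.
\end{Theorem}

Functions of $\tilde F$ commute. So, for $K=\Or$, the whole torus of Theorem \ref{thm:exist} persists in cases (b) and (c).

We will use two elementary facts.
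\begin{itemize}
\item[(E1)] Suppose the field of a nonconstant action function vanishes at a point. By Bochner's linearization theorem, its linear part there is nonzero and semisimple, with spectrum in $i\Z$.
\item[(E2)] If $X_J$ is $C^1$-small near $m$ and $\phi_J^{2\pi}(m)=m$, then $X_J(m)=0$. Indeed, in coordinates, $0=\int_0^{2\pi}\dd\phi_J^t(X_J(m))\,\dd t$, and $\dd\phi_J^t$ is close to $\Id$.
\end{itemize}
By (E2), the function $\tilde G$ in Definition \ref{def:pers} is unique up to a constant for small $\eps$. Comparing it with its complex conjugate gives the following. If $K\subset M$, the perturbation is real, and $I$ is real (resp.\ imaginary), then $\tilde G$ can be chosen real (resp.\ imaginary).

\subsection{On the hypotheses of Theorem \ref{thm:pers}}

\begin{Remark}\label{rem:gap}
(A) Suppose regular points of $L_0$ accumulate at a point of $K$, as they do under the hypotheses of \cite[Theorems 2.1, 2.2]{kud}. Then (i) holds. Moreover $F$ is primitive: an element of $\A(K)$ is a function of $F$ near such a regular point, and hence along $K$ by analytic continuation. So Theorem \ref{thm:pers} covers the persistence near $K$ obtained there.

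(B) We do not know whether primitivity implies persistence when $n\ge3$, all components of $L_0$ at points of $K$ have dimension greater than $n$, and $\Sigma$ has codimension one at every point of $K$.

(C) If $F$ is primitive along $\Or$, then $\varkappa$ can be computed from constant linear combinations of the $f_j$ alone. Indeed, terms of order at least two in $F$ contribute only a nilpotent summand to the linearization. If, in addition, the real fiber through $\Or$ is compact and connected, then the real action extends to a neighbourhood of that fiber by analytic continuation.
\end{Remark}

In the examples, $M=T^*(S^1)^r\times\R^2$, $\Omega=\sum\dd\lambda_j\wedge\dd\varphi_j+\dd x\wedge\dd y$ and $\Or=\{\lambda=x=y=0\}$. In each of them, every point of $L_0$ is critical.

\begin{Ex}
(a) Let $F=(\lambda,x^2y^3)$. A function commuting with $\lambda$ does not depend on $\varphi$. If it also commutes with $x^2y^3$, its Taylor series contains only monomials $\lambda^k(x^2y^3)^l$. So $F$ is primitive, and $\lambda$ is persistent by (b).

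(b) Let $F=(\lambda_1,\lambda_2,\lambda_1x+\lambda_2y)$. Here $L_0=\Sigma=\{\lambda=0\}$ has dimension $4>n$ and codimension $2$. So $\lambda_1,\lambda_2$ are persistent by (c).

(c) Let $F=(\lambda+\omega h,h^2)$, where $h=(x^2+y^2)/2$ and $\omega\notin\mathbb Q$. Then $\La=\Z\lambda+\Z h$, and no nonzero element of $\La$ is a holomorphic function of $F$. So, unlike in \cite{z03,kud}, the generators in Theorem \ref{thm:exist} cannot always be sought among functions of $F$.
\end{Ex}

\subsection{Analytic and smooth families of perturbations}

\begin{Corollary}\label{cor:fam}
Let $F_s$, $s\in\R^k$, be a real-analytic family of integrable systems on $(M,\Omega)$ with $F_0=F$. Then there are $r$ real functions, analytic near $\Or\times\{0\}\subset M\times\R^k$, which for each small $s$ generate an $F_s$-preserving locally free $(S^1)^r$-action on a neighbourhood of $\Or$. For $s=0$ this action is transitive on $\Or$.
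\end{Corollary}

Analyticity in the parameter is essential, even if the perturbed generator is not required to be a function of the momentum map.

\begin{Ex}\label{ex:fail}
Let $F_0=(\lambda,x^2)$ and
$$F_s=\bigl(\lambda+sx,\ x^2+e^{-1/s^2}\cos(y/s-\varphi)\bigr),\qquad s\ne0.$$
The field $\partial_\varphi+s\partial_y$ of the first component preserves the second, so each $F_s$ is integrable. On every compact subset of $M^\C$, the family is $C^\infty$ in $s$.

For $s\ne0$, the critical points in the real fiber through the origin form the helix $\{\lambda=x=0,\ y/s-\varphi\in2\pi\Z\}$, which is homeomorphic to $\R$. An $F_s$-preserving circle action on a real neighbourhood of $\Or$ preserves the part of this helix lying in the neighbourhood, and so fixes the origin. Thus no such action is locally free.
\end{Ex}

\section{The logarithm of a symmetry near a fixed point}

\begin{Proposition}\label{pro:log}
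Let $\Phi$ be a holomorphic symplectomorphism germ at $m_0$ with $\Phi(m_0)=m_0$ and $F\circ\Phi=F$. Let $\Lambda\subset\C^*$ be the group generated by the eigenvalues of $\dd\Phi(m_0)$. Suppose $\ell:\Lambda\to\C$ is a homomorphism with $e^{\ell(\mu)}=\mu$. Then there is a holomorphic germ $H$ with
$$H(m_0)=0,\qquad \dd H(m_0)=0,\qquad\{H,f_j\}=0\ \ (1\le j\le n),\qquad\Phi=\phi_H^1,$$
which has the following two properties:

{\rm(a)} on the generalized $\mu$-eigenspace of $\dd\Phi(m_0)$, the linearization of $X_H$ has the single eigenvalue $\ell(\mu)$;

{\rm(b)} $H\circ\Psi=H$ for every symplectomorphism germ $\Psi$ that fixes $m_0$ and commutes with $\Phi$.
\end{Proposition}

Such an $\ell$ exists whenever $\Lambda$ is torsion-free. This is always the case after $\Phi$ is replaced by a suitable power.

\begin{proof}
We work in Darboux coordinates $z\in\C^{2n}$ centred at $m_0$.

\emph{Step 1. A formal logarithm.}
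Let $\m$ be the maximal ideal of $\C[[z]]$. All eigenvalues of $\Phi^*$ on $\C[[z]]/\m^j$ lie in $\Lambda$. On the generalized $\mu$-eigenspace put
$$D=\ell(\mu)\Id+\log(\mu^{-1}\Phi^*),$$
where the logarithm of a unipotent operator is given by the usual finite series. These operators are compatible as $j$ varies, and so define an operator $D$ on $\C[[z]]$ with $e^D=\Phi^*$.

Since $\ell$ is a homomorphism, the same construction applied to $\Phi^*\otimes\Phi^*$ gives $D\otimes\Id+\Id\otimes D$. The product and the Poisson bracket are $\Phi^*$-equivariant bilinear maps from $(\C[[z]]/\m^{j+1})^2$ to $\C[[z]]/\m^j$. Hence $D$ is a derivation of both. It preserves $\m$, so $D=X_H$ for a unique formal series $H\in\m^2$.

From $\Phi^*f_j=f_j$ and $\ell(1)=0$ we get $Df_j=0$. Property (a) holds by construction. Property (b) holds because $D$ is a polynomial in $\Phi^*$ on each $\C[[z]]/\m^j$, and so commutes with $\Psi^*$. It remains to prove that $H$ converges.

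\emph{Step 2. Approximate trajectories on a cone.}
Let $\sigma(z)$ be the smallest of the $n$ singular values of $\dd F(z)$. Choose an $n\times n$ minor of $\dd F$ that is not identically zero, and let $k$ be its order of vanishing at $0$. Choose an open ball $V$, $0\notin\overline V$, such that the lowest homogeneous term of this minor has no zeros on $\overline V$. For small $\delta$, on the open cone
$$\mathcal C=\{\tau v:\ v\in V,\ \tau\in\C,\ 0<|\tau|<\delta\}$$
we have $\sigma(z)\ge c|z|^k$. Here and below $c$ denotes various positive constants.

For $N\ge N_0:=2k+2$, let $H_N$ be the Taylor polynomial of $H$ of degree $N$, and let $\psi_N^t=\phi^t_{H_N}$. The estimates below hold as $z\to0$, uniformly in $t\in[0,1]$, with constants that may depend on $N$. Comparison with the formal flow gives
\begin{equation}\label{eq:approx}
F\circ\psi_N^t-F=O(|z|^N),\qquad\psi_N^1-\Phi=O(|z|^N),\qquad\psi_N^t-\psi_{N_0}^t=O(|z|^{N_0}).
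\end{equation}
Differentiating the first relation gives
$$\dd F(\psi_N^t(z))\,\dd\psi_N^t(z)=\dd F(z)+O(|z|^{N-1}).$$
Hence $\sigma(\psi_N^t(z))\ge c|z|^k$ for small $z\in\mathcal C$. Since $\sigma$ is Lipschitz, every point $w$ at distance $O(|z|^{N_0})$ from $\psi_{N_0}^t(z)$ satisfies
\begin{equation}\label{eq:tube}
\sigma(w)\ge c|z|^k,\qquad F(w)-F(z)=O(|z|^{2k+2}).
\end{equation}

\emph{Step 3. Projection to a fiber.}
At a regular point $w$, let $\Theta(w)=\dd F^*(\dd F\,\dd F^*)^{-1}$. This is a right inverse of $\dd F(w)$ of norm $1/\sigma(w)$, and its derivative in $w$ is $O(\sigma(w)^{-2})$.

Let $c_0$ be a small constant and suppose $|F(w)-b|<c_0\sigma(w)^2$. Then the map $u\mapsto u+b-F(w+\Theta(w)u)$ sends the ball $|u|\le2c_0\sigma(w)^2$ to itself, and its derivative has norm at most $1/2$. Its fixed point $u$ defines a smooth map $p(w,b)=w+\Theta(w)u$. The point $p(w,b)$ is regular, and
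\begin{equation}\label{eq:proj}
F(p(w,b))=b,\qquad|p(w,b)-w|\le\frac{2|F(w)-b|}{\sigma(w)},\qquad\partial_wp=O(\sigma(w)^{-1}).
\end{equation}
The last estimate follows by differentiating the first equality.

For small $z\in\mathcal C$ put
$$w_N(z,t)=\psi_N^t(z)+t\bigl(\Phi(z)-\psi_N^1(z)\bigr),\qquad\gamma_N(z,t)=p\bigl(w_N(z,t),F(z)\bigr).$$
By \eqref{eq:tube}, the path $\gamma_N(z,\cdot)$ is well defined. It joins $z$ to $\Phi(z)$ in the regular part of the fiber through $z$. By \eqref{eq:tube} again, $p$ can be applied to the linear homotopy between $w_N$ and $w_{N_0}$. So, for small $z$, the paths $\gamma_N(z,\cdot)$ and $\gamma_{N_0}(z,\cdot)$ are homotopic with fixed ends in this Lagrangian manifold.

\emph{Step 4. The period integral.}
Let $\alpha$ be a primitive of $\Omega$ with linear coefficients. Decrease $\delta$ so that $\gamma:=\gamma_{N_0}$ is defined on all of $\mathcal C$, and put
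$$P(z)=\int_{\gamma(z,\cdot)}\alpha,\qquad z\in\mathcal C.$$
Write $\partial_t\gamma=\sum_j\theta_j(z,t)X_{f_j}(\gamma)$. For a real tangent vector $\zeta$ at $z$ we have
$$\Omega(\partial_\zeta\gamma,X_{f_j})=\dd f_j(\partial_\zeta\gamma)=\dd f_j|_z(\zeta).$$
The first variation formula therefore gives
$$\dd P=\Phi^*\alpha-\alpha+\sum_j\Bigl(\int_0^1\theta_j\,\dd t\Bigr)\dd f_j.$$
This form is complex linear, so $P$ is holomorphic on $\mathcal C$.

By Step 3, for small $z$ we may compute $P(z)$ along $\gamma_N$. By \eqref{eq:approx} and \eqref{eq:proj}, this path is $O(|z|^{N-k})$-close to the path $t\mapsto\psi_N^t(z)$, and its velocity is $O(|z|^{-k})$. By Stokes' formula, the integrals of $\alpha$ along the two paths differ by $O(|z|^{N-2k})$.

Let $S$ and $S_N$ be the primitives of $\Phi^*\alpha-\alpha$ and $(\psi_N^1)^*\alpha-\alpha$ that vanish at $0$. Then $S_N-S=O(|z|^N)$. By Cartan's formula, the integral of $\alpha$ along $t\mapsto\psi_N^t(z)$ equals $H_N(z)+S_N(z)$. Thus, for every $N\ge N_0$,
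\begin{equation}\label{eq:asym}
P(z)-S(z)=H_N(z)+O(|z|^{N-2k}),\qquad z\to0,\ z\in\mathcal C.
\end{equation}

\emph{Step 5. Convergence.}
Decrease $\delta$ once more. By \eqref{eq:asym} with $N=N_0$, the function $P-S$ is bounded on $\mathcal C$, say by $C_1$. So for $v\in V$ the function $\tau\mapsto(P-S)(\tau v)$ extends holomorphically to $|\tau|<\delta$. By \eqref{eq:asym}, its Taylor series is $\sum_jH^{(j)}(v)\tau^j$, where $H^{(j)}$ is the homogeneous part of $H$ of degree $j$. Hence $|H^{(j)}|\le C_1\delta^{-j}$ on $V$.

A polynomial of degree at most $j$ that is bounded by $1$ on $V$ is bounded by $C_2^j$ on the unit ball, where $C_2$ depends only on $V$. To see this, restrict it to complex lines through the centre of $V$. Therefore $H$ converges.
\end{proof}

\section{Proof of Theorem \ref{thm:exist} and Corollary \ref{cor:fam}}

\emph{Step 1. Extension along the orbit.}
For $\gamma\in\R^r$, let $\Phi_\gamma$ be the time-one map of $\gamma\cdot f=\sum_{j\le r}\gamma_jf_j$. These maps are defined near $\Or$ and commute. The set $\Gamma=\{\gamma:\Phi_\gamma(m_0)=m_0\}$ is a lattice of rank $r$.

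Suppose a germ $H$ at $m_0$ commutes with all $f_j$ and is invariant under all $\Phi_\gamma$, $\gamma\in\Gamma$. Then the germs $H\circ\Phi_{-\gamma}$ at the points $\Phi_\gamma(m_0)$, $\gamma\in\R^r$, fit together to form an element of $\A(\Or)$. If $\dd H(m_0)=0$, then $X_H$ vanishes on $\Or$. By Proposition \ref{pro:log} (b), this applies to the logarithm $H$ of any germ $\Phi$ that commutes with all $\Phi_\gamma$, $\gamma\in\Gamma$.

\emph{Step 2. Action functions that move the orbit.}
Since the elements of $\A(\Or)$ commute, $\La$ is a group. For $I\in\La$ we have $X_I=\sum_{j\le r}v_jX_{f_j}$ on $\Or$, where $v=v(I)$ is a constant vector and $2\pi v\in\Gamma$.

Let $\gamma\in\Gamma$. Choose $k\ge1$ so that the eigenvalues of $\dd\Phi_{k\gamma}(m_0)$ generate a torsion-free group. By Proposition \ref{pro:log} and Step 1, $\Phi_{k\gamma}=\phi_H^1$ near $\Or$ for some $H\in\A_0$ with $H(m_0)=0$. Then
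$$I=\frac1{2\pi}(k\gamma\cdot f-H)$$
belongs to $\La$, and $2\pi v(I)=k\gamma$. So $v(\La)$ is a lattice of rank $r$.

\emph{Step 3. Action functions that fix the orbit.}
The kernel of $v$ is $\La_0=\La\cap\A_0$. By (E1), the formula $\chi_I(\beta)=\beta(I)/i$ defines an injective homomorphism $I\mapsto\chi_I$ from $\La_0$ to $\operatorname{Hom}(\W,\Z)$. We show that it is surjective.

The group $\W$ is countable, so there is $g\in\A_0$ with $\beta(g)\notin2\pi i\Z$ for all nonzero $\beta\in\W$. The map $\Phi=\phi_g^1$ commutes with all $\Phi_\gamma$, and $\beta\mapsto e^{\beta(g)}$ is an isomorphism from $\W$ onto the group $\Lambda$ of $\Phi$. Given $\chi\in\operatorname{Hom}(\W,\Z)$, apply Proposition \ref{pro:log} to the two homomorphisms
$$\ell(e^{\beta(g)})=\beta(g),\qquad\ell'(e^{\beta(g)})=\beta(g)+2\pi i\chi(\beta).$$
By Step 1 we obtain $H,H'\in\A_0$ with the same time-one map $\Phi$. Hence $I=(H'-H)/2\pi$ lies in $\La_0$. Proposition \ref{pro:log} (a) gives $\chi_I=\chi$.

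Thus $\La$ has rank $r+\varkappa$. A basis of $\La$ is linearly independent over $\R$, as one sees by applying first $v$ and then the $\beta_j$. Its commuting periodic flows define a torus action on the union of the orbits of points near $\Or$. The action is effective, because a real combination of the basis elements with trivial time-$2\pi$ map belongs to $\La$. It is transitive on $\Or$ by Step 2. This proves (a).

\emph{Step 4. Reality.}
The involution $I^*(m)=\overline{I(\overline m)}$ preserves $\La$, and $v(I^*)=v(I)$. Put $\La^\pm=\{I\in\La:I^*=\pm I\}$. Then
$$2\La\subset\La^+\oplus\La^-,\qquad v(\La^-)=0,\qquad v(\La^+)\supset2v(\La).$$
This gives the ranks stated in (b). The lattice $\La^+$ generates an effective action near $\Or$ in $M$, by the argument of Step 3. Any complement of $\La^+\cap\La_0$ in $\La^+$ generates the required $(S^1)^r$-subaction. \qed

\begin{proof}[Proof of Corollary \ref{cor:fam}]
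Regard $s$ as the momentum variable on $T^*(S^1)^k$, with conjugate angles $\theta$. Then $(F_s(m),s)$ is an integrable system near $M\times\{s=0\}$ in $M\times T^*(S^1)^k$. The set $\Or\times\{0\}\times(S^1)^k$ is a compact orbit of the first $r$ components of $F_s$ together with $s$.

By Theorem \ref{thm:exist} (b), there are $r+k$ real action functions whose fields span the tangent spaces of this orbit. They commute with $s$, so they do not depend on $\theta$. Their flows therefore project to $2\pi$-periodic $F_s$-preserving Hamiltonian flows on $M$. Choose $r$ of them whose projected fields are independent on $\Or$.
\end{proof}

\section{Proof of Theorem \ref{thm:pers}}

\subsection{Proof of part (a)}\label{ss:a}

Fix $m_0\in K$. First, \emph{if $I=G\circ F$ is a nonconstant action function, then $\dd G(0)\ne0$.} Otherwise $X_I$ vanishes at $m_0$, and its linear part there is
$$\sum_{j,l}\partial_j\partial_lG(0)\,X_{f_j}(m_0)\otimes\dd f_l(m_0).$$
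This operator has square zero, because $\dd f_l(X_{f_j})=0$. That contradicts (E1). So we may assume $\partial_1G(0)\ne0$.

Let $g\in\A(K)$ with $g(m_0)=0$, and take $U$ on which $g$ is holomorphic and bounded. For small $\eps$, the map $\tilde F=(f_1+\eps g,f_2,\dots,f_n)$ is an integrable perturbation with $\tilde\Omega=\Omega$. Let $\tilde G$ be given by persistence.

The function $J=\tilde G\circ\tilde F-I$ is $O(\eps)$ on a fixed neighbourhood of $K$. It is the difference of two commuting functions with $2\pi$-periodic flows, so it is constant by (E2). Thus
$$\tilde G(f_1+\eps g,f_2,\dots,f_n)=G(f_1,\dots,f_n)+\mathrm{const}.$$
For small $\eps$ we have $\partial_1\tilde G(0)\ne0$. By the implicit function theorem, $\eps g$ is a holomorphic function of $F$ near $m_0$, and hence along the connected set $K$. \qed

When $K\subset M$ it suffices to consider real $g$, so only real perturbations are needed in this argument.

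\subsection{A common reduction for parts (b) and (c)}\label{ss:red}

Suppose $I=G\circ F$, and let $U$ be given. Choose a small connected invariant neighbourhood $U_0\Subset U$ of $K$. Constants in $O(\cdot)$ below do not depend on the perturbation.

Let $\tilde X_j$ be the $\tilde\Omega$-Hamiltonian field of $\tilde f_j$. For $a\in\C^n$, let $T^a$ be the time-one map of $\sum a_j\tilde X_j$. Let $h$ be the time-$2\pi$ map of the $\tilde\Omega$-Hamiltonian flow of $G\circ\tilde F$. For small $\eps$, the map $h$ is defined on $U_0$, preserves $\tilde\Omega$ and $\tilde F$, and is $O(\eps)$-close to $\Id$.

Fix an open set $Q\Subset U_0\setminus\Sigma$. For small $\eps$, the map $a\mapsto T^a(m)$ parametrizes a neighbourhood of $m\in Q$ in its $\tilde F$-fiber, of size independent of $m$ and of the perturbation. So there is a holomorphic map $a:Q\to\C^n$ with
\begin{equation}\label{eq:a}
h(m)=T^{a(m)}(m),\qquad a=O(\eps).
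\end{equation}
From \eqref{eq:a} we get $h^*\tilde\Omega=\tilde\Omega+\sum\dd\tilde f_j\wedge\dd a_j$, so $\sum\dd\tilde f_j\wedge\dd a_j=0$. Hence each $a_j$ is locally a function of $\tilde F$, and the form $\sum a_j\,\dd\tilde f_j$ is closed.

It is enough to find fixed polydiscs $B^\flat\Subset B$ centred at $0$, and a holomorphic function $s=O(\eps)$ on $B$, such that
\begin{equation}\label{eq:goal}
h(m)=T^{\nabla s(\tilde F(m))}(m)\quad\text{on some nonempty open subset of }U'.
\end{equation}
Here $U'$ is the component of $U_0\cap F^{-1}(B^\flat)$ that contains $K$. Indeed, both sides of \eqref{eq:goal} are holomorphic on $U'$, so they agree on all of $U'$. The right-hand side is the time-one map of $s\circ\tilde F$. Hence $\tilde G=G-s/2\pi$ satisfies Definition \ref{def:pers}.

\subsection{Proof of part (b) under condition (i)}

\emph{Step 1. A multisection.}
By (i), there is a point $m_1\in L_0\cap U_0$ at which $L_0$ has dimension $n$ and which is joined to $K$ by a path in $L_0\cap U_0$. In a chart centred at $m_1$, choose an $n$-dimensional linear subspace whose intersection with $L_0$ has $m_1$ as an isolated point. The restriction of $F$ to this subspace is a finite map germ. So there are a connected neighbourhood $Y$ of $m_1$ in the subspace, relatively compact in the chart and in $U_0$, and a small ball $B_0$ centred at $0$, such that
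$$\pi=F|_Y:Y\to B_0$$
is a proper branched covering of some degree $\nu$, with $\pi^{-1}(0)=\{m_1\}$. The preimage under $\pi$ of any connected neighbourhood of $0$ is connected.

Let $\mathcal D\subset B_0$ be the set of critical values of $\pi$. It is a proper analytic subset. Let $U_1$ be the component of $U_0\cap F^{-1}(B_0)$ containing $K$. It contains $Y$. The sets
$$U_1^\circ=U_1\setminus(\Sigma\cup F^{-1}(\mathcal D)),\qquad Y^\circ=Y\setminus\pi^{-1}(\mathcal D)\subset U_1^\circ$$
are connected, and
$$E=\{(m,w)\in U_1^\circ\times Y^\circ:F(m)=F(w)\}$$
is an unbranched $\nu$-sheeted covering of $U_1^\circ$.

\emph{Step 2. The covering $E$ is connected.}
This is where primitivity is used. Let $E_1$ be the component of $E$ containing the diagonal of $Y^\circ$. Choose a linear function $u$ on $Y$ that separates the points of one unbranched fiber of $\pi$. Then $u$ separates the points of a generic fiber. Put
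$$q(m,\zeta)=\prod_{w:\,(m,w)\in E_1}(\zeta-u(w)),\qquad m\in U_1^\circ.$$
The coefficients of this polynomial in $\zeta$ are bounded and holomorphic, and locally they are functions of $F$. By Riemann's extension theorem they extend to $U_1$, and so define elements of $\A(K)$.

By primitivity they are functions of $F$ near $K$. By analytic continuation along the path to $m_1$, the same holds near $m_1$. So for generic $z$ near $0$, and all $w,w'\in\pi^{-1}(z)$, we have $q(w,\cdot)=q(w',\cdot)$. Since $u(w')$ is a root of $q(w',\cdot)$, the polynomial $q(w,\cdot)$ has $\nu$ distinct roots. Thus $E_1=E$.

\emph{Step 3. The map $a$ descends to an annular region in the base.}
Make a linear change of coordinates $z=(z',z_n)$ in $\C^n$ so that the $z_n$-axis is not contained in $\mathcal D$ near $0$. Then there is a polydisc $B_1=B'\times\{|z_n|<3\rho\}\Subset B_0$ such that the closure of
$$R=B'\times\{\rho<|z_n|<3\rho\}$$
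does not meet $\mathcal D$.

Fix $z_0\in R$ and write $\pi^{-1}(z_0)=\{w_1,\dots,w_\nu\}$. By Step 2, for each $l$ there is a path $(m_l(t),w_l(t))$ in $E$ from $(w_1,w_1)$ to $(w_1,w_l)$. Choose $Q$ in \S\ref{ss:red} to contain $\pi^{-1}(\overline R)$ and all the paths $m_l(\cdot)$ and $w_l(\cdot)$.

Let $\tilde\pi=\tilde F|_Y$. For small $\eps$, the map $\tilde\pi:\tilde\pi^{-1}(B_1)\to B_1$ is a proper branched covering of degree $\nu$. It is unbranched over $R$, and its local inverses there are close to those of $\pi$. Also, $\tilde\pi$ has a local inverse $\iota_{l,t}$ near each point $w_l(t)$, defined on a ball of fixed radius about $\pi(w_l(t))$.

The germs $a-a\circ\iota_{l,t}\circ\tilde F$ at the points $m_l(t)$ are analytic continuations of one another. At $t=0$ the germ vanishes, since $a$ is a function of $\tilde F$ near $w_1$. So it vanishes at $t=1$ as well. Hence $a$ takes the same value at all $\nu$ points of $\tilde\pi^{-1}(z)$, for $z$ in a nonempty open subset of $R$. By analytic continuation this holds for all $z\in R$.

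Thus $a=b\circ\tilde\pi$ on $\tilde\pi^{-1}(R)$, where $b:R\to\C^n$ is holomorphic and $b=O(\eps)$. The form $\sum b_j\,\dd z_j$ is closed.

\emph{Step 4. Laurent splitting.}
Write $b=b^++b^-$, where $b^+$ collects the nonnegative powers of $z_n$ and $b^-$ the negative ones. Put $B=B'\times\{|z_n|<5\rho/2\}$. Then $b^+=O(\eps)$ on $B$, and $b^-=O(\eps)$ for $|z_n|=2\rho$.

The splitting commutes with all partial derivatives. So $\sum b_j^+\dd z_j$ is closed, and $b^+=\nabla s$ with $s=O(\eps)$ on $B$. The map
$$h_1(w)=T^{-b^+(\tilde\pi(w))}(h(w))$$
is holomorphic on all of $\tilde\pi^{-1}(B)$, including the branch points. Over $R\cap B$ it equals $T^{b^-(\tilde\pi(w))}(w)$.

\emph{Step 5. The negative part vanishes.}
Using the linear structure of the chart, define a holomorphic 1-form $\xi$ on $\tilde\pi^{-1}(B)$ by
$$\xi_w(v)=\tilde\Omega_w\bigl(v,\,h_1(w)-w\bigr),\qquad v\in T_wY.$$
Let $\sum t_j\,\dd z_j$ be its trace, that is, the sum of its pullbacks by the $\nu$ local inverses of $\tilde\pi$.

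The functions $t_j$ are holomorphic on all of $B$. Indeed, up to sign, $t_j\,\dd z_1\wedge\dots\wedge\dd z_n$ is the trace of the holomorphic $n$-form $\xi\wedge\bigwedge_{l\ne j}\tilde\pi^*\dd z_l$. By properness and the change of variables formula, $t_j$ is locally square integrable on $B$. A holomorphic function with this property extends across an analytic subset.

Now let $z\in B$ with $|z_n|=2\rho$, and let $\tilde\pi(w)=z$. By Step 4,
$$h_1(w)-w=\sum_jb_j^-(z)\tilde X_j(w)+O(|b^-(z)|^2).$$
Hence $\xi_w=\sum_jb_j^-(z)\,\tilde\pi^*\dd z_j+O(|b^-(z)|^2)$. The local inverses of $\tilde\pi$ have uniformly bounded derivatives at these points. Summing over them, we obtain for $t=(t_1,\dots,t_n)$ the pointwise estimate
$$|b^-(z)-t(z)/\nu|\le C|b^-(z)|^2.$$

Fix $z'\in B'$ and take $L^2$-norms on the circle $|z_n|=2\rho$. There $b^-$ has only negative Fourier modes and $t$ has only nonnegative ones, so they are orthogonal. Therefore
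$$\|b^-\|_{L^2}\le\|b^--t/\nu\|_{L^2}\le C\|b^-\|_{L^\infty}\|b^-\|_{L^2}=O(\eps)\,\|b^-\|_{L^2}.$$
For small $\eps$ this forces $b^-=0$.

Since $a$ is locally a function of $\tilde F$, we conclude that $a=\nabla s\circ\tilde F$ on a neighbourhood of $\tilde\pi^{-1}(R\cap B)$ in $M^\C$. Take $B^\flat=\frac12B'\times\{|z_n|<2\rho\}$. The connected set $\pi^{-1}(B^\flat)$ contains $m_1$, so it lies in $U'$, and it meets $\tilde\pi^{-1}(R\cap B)$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of part (b) under condition (ii)}

We show that (i) holds automatically. This is clear for $n=1$. Let $n=2$ and suppose that (i) fails. Then the germ of $L_0$ at each point of $K$ is a hypersurface.

By primitivity $I=G\circ F$, and we may assume $G(0)=0$. By \S\ref{ss:a}, $\dd G(0)\ne0$. After a change of coordinates in $(\C^2,0)$ we may therefore assume $f_1=I$. At each point $m\in K$, the function $f_2$ vanishes on some component of $\{I=0\}$. We claim that $I$ divides $f_2$ at $m$.

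This is clear if $\dd I(m)\ne0$. Otherwise, by the equivariant Darboux theorem, there are holomorphic symplectic coordinates at $m$ in which
$$I=i(p_1x_1y_1+p_2x_2y_2),\qquad p_1,p_2\in\Z,\quad p_1\ne0.$$
If $p_2\ne0$, then $I$ is irreducible and the claim follows. If $p_2=0$, then the invariant function $f_2$ is a function of $x_1y_1$, $x_2$ and $y_2$. It vanishes on one of the hyperplanes $x_1=0$, $y_1=0$, so it is divisible by $x_1y_1$.

Thus $f_2/f_1\in\A(K)$. Primitivity gives $f_2=f_1\cdot(G_1\circ F)$ for some germ $G_1$. This contradicts the independence of $f_1$ and $f_2$. \qed

\subsection{Proof of part (c)}

Let $\Sigma$ have codimension at least two near $m_0\in K$. In suitable coordinates at $m_0$ there is a polydisc $P=P'\times\Delta\Subset U_0$, with $\Delta\subset\C$, such that $\Sigma$ does not meet $\overline{P'}\times\partial\Delta$. The projection of $\Sigma\cap P$ to $P'$ is a proper analytic subset. So $P$ contains a Hartogs figure $\mathcal H\Subset U_0\setminus\Sigma$. Every holomorphic function on $\mathcal H$ extends to $P$ with the same supremum. Choose $Q\supset\overline{\mathcal H}$.

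Let $g$ be a bounded holomorphic function on $Q$ that is locally a function of $\tilde F$. For a multi-index $\alpha$, let $g_\alpha$ be the corresponding partial derivative of $g$ with respect to $\tilde f_1,\dots,\tilde f_n$. For small $\eps$, the map $\tilde F$ has local sections of a fixed size through all points of $\mathcal H$, with images in $Q$. By Cauchy's inequalities, there is a fixed $\varrho>0$ such that on $\mathcal H$
$$|g_\alpha|\le\alpha!\,\varrho^{-|\alpha|}\sup\nolimits_Q|g|,\qquad\dd g_\alpha=\sum_jg_{\alpha+e_j}\,\dd\tilde f_j.$$
The functions $g_\alpha$ extend to $P$, and both relations remain valid there.

Use the maximum norm on $\C^n$, and let $P_1\subset P$ be a connected neighbourhood of $m_0$ on which $|F|<\varrho/8$. For $\eps<\varrho/8$, $m\in P_1$ and $|z|<\varrho/2$, the series
$$\sum_\alpha\frac{g_\alpha(m)}{\alpha!}\,(z-\tilde F(m))^\alpha$$
converges and is bounded by $4^n\sup_Q|g|$. Its differential with respect to $m$ is zero, because the terms cancel in pairs. So it defines a function $G_g(z)$ of $z$ alone. Putting $z=\tilde F(m)$ shows that the extension of $g$ equals $G_g\circ\tilde F$ on $P_1$.

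First take $\tilde F=F$ and $g\in\A(K)$, with $U_0$ inside the domain of $g$. This shows that $F$ is primitive along $K$. In particular $I=G\circ F$, and \S\ref{ss:red} applies.

Now take $g=a_j$ from \eqref{eq:a}, and put $b_j=G_{a_j}=O(\eps)$. The identity \eqref{eq:a} extends from $\mathcal H$ to $P$, so $h(m)=T^{b(\tilde F(m))}(m)$ on $P_1$. The form $\sum b_j\,\dd z_j$ is closed, because its pullback by the generically submersive map $\tilde F$ is closed. Hence $b=\nabla s$ with $s=O(\eps)$, and \eqref{eq:goal} holds near $m_0$. \qed

\end{document}
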